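\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\CX}{\mathcal C_{\X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Stochastic Allen--Cahn equation on metric measure spaces]{Ergodicity and symmetry breaking for the stochastic Allen--Cahn equation on metric measure spaces}
\author{Claude}
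\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic Allen--Cahn equation
\[
\partial_t u=\cL u+au-u^3+\sqrt{2\eps}\,\dot W
\]
with space-time white noise, on unbounded metric measure spaces of local spectral dimension less than two. We determine on which of these spaces it has a phase transition. Let $p_c$ be the percolation threshold of a net in the space. If $p_c=1$, then for all $a$ and $\eps$ there is exactly one invariant measure, and all solutions synchronize. If $p_c<1$, then there is a critical value $a_c\in(0,\infty)$ such that the same holds for $a<a_c$, while for $a>a_c$ there are at least two invariant measures. In particular, the equation with $a=1$ has two phases at small noise on the Sierpi\'nski carpet, and is ergodic at every noise strength on the Sierpi\'nski gasket.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
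This paper concerns the long-time behavior of the stochastic Allen--Cahn equation
\begin{equation}\label{eq:ac}
\partial_t u(t,x)=\cL u(t,x)+a\,u(t,x)-u(t,x)^3+\sqrt{2\eps}\,\dot W(t,x),\quad t>0,\ x\in\X,
\end{equation}
on an unbounded metric measure space $(\X,d,m)$. Here $\cL$ generates a symmetric diffusion, $\dot W$ is a space-time white noise, $a\in\R$ and $\eps>0$. The equation is also known as the dynamical $\Phi^4$ model. We work in the regime where its solutions are continuous functions, which includes metric graphs and many fractals. We write $u_t(x):=u(t,x)$.

We call \eqref{eq:ac} \textbf{ergodic} if it has exactly one invariant probability measure and
\begin{equation}\label{eq:sync}
\lim_{t\to\infty}\ \sup_{u_0,v_0}\ \E|u_t(x)-v_t(x)|=0,\qquad x\in\X,
\end{equation}
where $u$ and $v$ are driven by the same noise and the supremum runs over all continuous initial conditions. We say that \textbf{symmetry breaking} occurs if there is an invariant probability measure under which the field has nonzero mean at some point. The image of this measure under $\phi\mapsto-\phi$ is then a second invariant measure. Our question is: \emph{on which spaces does symmetry breaking occur for some values of the parameters?}

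In Euclidean space the answer depends on the dimension. On the line, reversible measures have been studied since the work of Iwata \cite{Iwa87} and Funaki \cite{Fun91}. Bignamini, De~Vecchi and Villanueva Mariz \cite{BDV26} recently proved uniqueness among reversible measures for a class of operators containing the Laplacian, and non-uniqueness for slowly decaying jump kernels. Shang, Zhai and Zhang \cite{SZZ26} proved exponential mixing on the line for strictly decreasing drifts, which in \eqref{eq:ac} means $a<0$. On $\R^2$ and $\R^3$ the equation has to be renormalized. There, ergodicity is known at high temperature \cite{BDW25,DHYZ25}, and the low-temperature phase transition in the plane is due to Glimm, Jaffe and Spencer \cite{GJS75}.

For non-integer dimensions, the question goes back to Gefen, Mandelbrot and Aharony \cite{GMA80,GAM84}. They predicted that a ferromagnet orders on infinitely ramified fractals, such as the Sierpi\'nski carpet, and not on finitely ramified ones, such as the gasket. Much is known for lattice models. H\"aggstr\"om \cite{Hag00} showed that the Ising model on a graph of bounded degree has a phase transition if and only if Bernoulli percolation has one. For carpet lattices see \cite{Kum97,Shi02,Vez03}. The closest earlier result to ours is that of Panagiotis and Veitch \cite[Proposition~4.1]{PV26}: real-valued lattice spin models on graphs of bounded degree have a nontrivial critical temperature when $p_c<1$.

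The continuum theory on fractals is more recent. Hambly and Yang \cite{HY18} studied stochastic heat equations on post-critically finite fractals. H.~Chen and S.~Yang \cite{CY26a} derived \eqref{eq:ac} on the compact gasket from Ising--Kac models. H.~Chen and Y.~Yang \cite{CY26b} constructed renormalized versions and their invariant measures on compact spaces, as a first step towards field theory in non-integer dimension. A phase transition requires an unbounded space, and we know of no earlier result that decides whether \eqref{eq:ac} has one on an unbounded fractal.

We give a necessary and sufficient condition: symmetry breaking occurs for some parameters if and only if Bernoulli percolation on a net of $\X$ has a threshold $p_c<1$. In the opposite case, uniqueness holds among all invariant measures, with no assumption of reversibility or growth.

The usual tools for continuum fields are not available here. There is no transfer operator, no reflection positivity and no translation invariance. Nor can one pass to the limit in the lattice results, since the nearest-neighbor couplings diverge as the mesh is refined. We work instead with the sign of the continuum field on unit balls, in three steps.
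\begin{enumerate}
\item A comparison argument reduces ergodicity to the vanishing of a magnetization. The magnetization is in turn carried by the positive cluster of the boundary.
\item Whatever the boundary condition, the field is non-positive on a given unit ball with probability bounded below. If $p_c=1$, such balls block the positive cluster.
\item For large $a$, the field has no zero in a given unit ball with probability close to one, even conditionally on its modulus elsewhere. If $p_c<1$, such balls percolate, and continuity forces a common sign along each cluster.
\end{enumerate}

Several ingredients are adapted from earlier work. The reflection of sign clusters is modeled on Lupu's argument for the free field on metric graphs \cite{Lup16}. The FKG property of the modulus is known for lattice $\varphi^4$ models; see \cite{GPPS25}. Local bounds that do not depend on boundary data are in the spirit of Moinat and Weber \cite{MW20}. The coupling in Lemma~\ref{lem:mix} is Wang's \cite{Wan07}, and the thinning in Proposition~\ref{prop:upper} follows an idea of Liggett, Schonmann and Stacey \cite{LSS97}. As in Fan, Sun and Yang \cite{FSY26}, we bound stochastic convolutions on balls through covering numbers and the continuity theorem of \cite{KU23}.

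The setting, the theorems and the examples occupy the rest of this section. Section~\ref{sec:prelim} lists the auxiliary results, and Section~\ref{sec:wp} proves well-posedness. Steps (1), (2) and (3) are carried out in Sections~\ref{sec:gibbs}, \ref{sec:erg} and~\ref{sec:ssb}. The lemmas of Section~\ref{sec:prelim} are proved in Appendix~\ref{sec:app}.

\subsection{Model setups}

\subsubsection*{Notations}
Open and closed balls are written $B_r(x)$ and $\bar B_r(x)$. The space $\CX$ of real continuous functions on $\X$ carries the topology of locally uniform convergence, and $\phi$ denotes its generic element. We write $\mu(F):=\int F\dd\mu$, $\|\cdot\|_2$ for the norm of $L^2(m)$, and $b(r):=ar-r^3$.

\subsubsection*{The metric measure space}
Let $(\X,d)$ be an unbounded geodesic space that is complete, separable and locally compact, and let $m$ be a fully supported Radon measure. Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(m)$ \cite{FOT11}, with generator $\cL$, and put $\cE_1(f):=\cE(f,f)+\|f\|_2^2$. The associated diffusion is $Y$. Its law and expectation from $x$ are written $\Pi_x$, and its exit time from $D$ is $\tau_D$.

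We assume that there are $0<d_h<d_w$ and $C_0\ge1$ such that, for all $x,y\in\X$, $r\in(0,1]$ and $t>0$:
\begin{itemize}
\item[(A1)] $C_0^{-1}r^{d_h}\le m(B_r(x))\le C_0r^{d_h}$;
\item[(A2)] every $f\in\cF$ has a continuous version, and
\[
|f(x)-f(y)|^2\le C_0\,d(x,y)^{d_w-d_h}\,\cE_1(f)\quad\text{if } d(x,y)\le1;
\]
\item[(A3)] $\Pi_x(\tau_{B_r(x)}\le t)\le C_0\,t\,r^{-d_w}$.
\end{itemize}
These assumptions involve only scales below one. The inequality $d_h<d_w$ says that the local spectral dimension $2d_h/d_w$ is less than two. By (A1) and (A2), points have positive capacity, so no exceptional sets arise.

We say that the assumptions hold \textbf{at all scales} if (A1) and (A3) hold for all $r>0$, and (A2) holds for all $x,y$ with $\cE(f,f)$ in place of $\cE_1(f)$. A constant is \textbf{structural} if it depends only on $d_h$, $d_w$ and $C_0$. Other constants may also depend on $a$, $\eps$ and any displayed subscripts.

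\subsubsection*{The percolation threshold}
Fix a maximal set $V\subset\X$ whose points are at mutual distance at least $1$. Let $\Gamma$ be the graph on $V$ in which distinct points $v,w$ are adjacent when $d(v,w)\le2$. The balls $B_1(v)$, $v\in V$, cover $\X$. The graph $\Gamma$ is infinite, connected, of bounded degree, and roughly isometric to $\X$. Let $p_c$ be its threshold for Bernoulli site percolation. Among graphs of bounded degree, the property $p_c<1$ is invariant under rough isometries and is the same for site and bond percolation \cite[Chapter~7]{LP16}. It therefore does not depend on the choice of $V$.

\subsubsection*{Solutions}
Let $W$ be a white noise on $\R_+\times\X$ with intensity $\mathrm dt\otimes m$, defined on a filtered probability space. For a bounded open set $D$, let $P^D_t$ and $p^D_t$ be the semigroup and the kernel of $Y$ killed on leaving $D$, and put
\[
Z_D(t,x):=\sqrt{2\eps}\int_0^t\!\!\int_D p^D_{t-s}(x,y)\,W(\mathrm ds,\mathrm dy).
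\]
For continuous functions $g,F$ on $[0,T]\times\bar D$, set
\[
\cS_D(g,F)(t,x):=\Pi_x\Big[g(t-\sigma,Y_\sigma)+\int_0^\sigma F(t-s,Y_s)\dd s\Big],\qquad\sigma:=t\wedge\tau_D.
\]
We write ``$\partial_tw=\cL w+F$ in $D$'' when $w=\cS_D(w,F)$. A continuous adapted random field $u$ on $\R_+\times\X$ is a \textbf{solution in an open set $O$} if, for every bounded open $D\subset O$, almost surely
\begin{equation}\label{eq:sol}
\partial_t(u-Z_D)=\cL(u-Z_D)+b(u)\quad\text{in }D.
\end{equation}
This is the mild formulation of \eqref{eq:ac}, localized so that no growth condition is needed. A \textbf{solution} is a solution in $\X$.

\subsection{Main results}

\begin{thm}\label{thm:wp}
Assume \textup{(A1)--(A3)}. For every $f\in\CX$, equation \eqref{eq:ac} has a unique solution with $u_0=f$. The solutions form a Feller process on $\CX$, and solutions with ordered initial conditions remain ordered.
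\end{thm}

\begin{thm}\label{thm:main}
Assume \textup{(A1)--(A3)} and fix $\eps>0$. There is $a_c\in(0,\infty]$ with the following properties.
\begin{enumerate}
\item \textup{(Ergodicity)} If $a<a_c$, then \eqref{eq:ac} is ergodic.
\item \textup{(Symmetry breaking)} If $a>a_c$, then symmetry breaking occurs.
\item \textup{(Geometric criterion)} $a_c<\infty$ if and only if $p_c<1$.
\end{enumerate}
\end{thm}

The next theorem treats the classical drift $u-u^3$, with the noise strength as the parameter.

\begin{thm}\label{thm:noise}
Assume that \textup{(A1)--(A3)} hold at all scales, and let $a=1$. There is $\eps_c\in[0,\infty)$ such that \eqref{eq:ac} is ergodic for $\eps>\eps_c$ and symmetry breaking occurs for $\eps<\eps_c$. Moreover, $\eps_c>0$ if and only if $p_c<1$.
\end{thm}

\begin{remark}
At the critical value, too, either ergodicity or symmetry breaking holds (Proposition~\ref{prop:criterion}). We do not decide which. The renormalized regime $d_h\ge d_w$ is not treated here.
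\end{remark}

\subsection{Examples}

\subsubsection{Metric graphs}
Take an infinite connected graph of bounded degree, make each edge a unit interval, and let $\cE(f,f)=\int|f'|^2\dd m$. Then (A1)--(A3) are elementary, with $d_h=1$ and $d_w=2$, and $\Gamma$ is roughly isometric to the graph. A Cayley graph has $p_c<1$ if and only if its volume growth is superlinear \cite{DGRSY20}. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}
On the metric graph of a Cayley graph of an infinite finitely generated group, $a_c<\infty$ if and only if the group is not virtually cyclic.
\end{corollary}

\subsubsection{Fractals with sub-Gaussian heat kernel estimates}
Suppose that $d_h<d_w$ and that the heat kernel is bounded above and below, for all $t>0$, by expressions of the form
\[
C\,t^{-d_h/d_w}\exp\Big(-c\big(d(x,y)^{d_w}/t\big)^{1/(d_w-1)}\Big).
\]
Then (A1)--(A3) hold at all scales; see \cite[Section~3]{Bar98} and \cite[Sections~3--4]{GHL03}. This covers the unbounded Sierpi\'nski gasket \cite{BP88} and the unbounded standard carpet \cite{BB92}, each with its geodesic metric.

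In the gasket, a cell of any size is attached to its complement at no more than three points. Hence $\Gamma$ has infinitely many disjoint sets of bounded size that separate a given vertex from infinity, and $p_c=1$. For the carpet, $\Gamma$ is roughly isometric to the carpet lattice, for which $p_c<1$ \cite{Kum97,Shi02}. Theorem~\ref{thm:noise} therefore confirms the prediction of \cite{GMA80,GAM84} for the continuum field on these two spaces.

\begin{corollary}
Let $a=1$. On the unbounded Sierpi\'nski gasket, \eqref{eq:ac} is ergodic for every $\eps>0$. On the unbounded Sierpi\'nski carpet, $0<\eps_c<\infty$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

From now on (A1)--(A3) are in force, and $D$ is a bounded open set. Let $\cF_D$ be the space of $f\in\cF$ that vanish off $D$. The spectral theorem gives
\begin{equation}\label{eq:smooth}
P^D_tf\in\cF_D,\qquad\cE_1(P^D_tf)\le(1+t^{-1})\|f\|_2^2.
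\end{equation}

\begin{lemma}\label{lem:geo}
The following hold, with constants that are structural for each fixed $R$.
\begin{enumerate}
\item For $r\le1\le R$, every ball of radius $R$ is covered by $C_Rr^{-d_h}$ balls of radius $r$. In particular, its measure is at most $C_R$.
\item For $f\in\cF$ and $r\le1$, we have $\|f\|_\infty^2\le C\big(r^{d_w-d_h}\cE_1(f)+r^{-d_h}\|f\|_2^2\big)$.
\item For each $T$, we have $\sup_x\Pi_x(\tau_{B_R(x)}\le T)\to0$ as $R\to\infty$.
\item For each $x$ there is $\chi_x\in\cF_{B_2(x)}$ with $0\le\chi_x\le1$, $\chi_x=1$ on $\bar B_{3/2}(x)$, and $\cE_1(\chi_x)\le C$.
\item The function $\cS_D(g,F)$ is continuous whenever $g$ and $F$ are.
\end{enumerate}
\end{lemma}

By the Markov property, $\partial_tw=\cL w+F$ holds in $D$ if and only if, for all $(t,x)$,
\begin{equation}\label{eq:mart}
s\longmapsto w(t-s,Y_s)+\int_0^sF(t-r,Y_r)\dd r,\quad\text{stopped at }t\wedge\tau_D,
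\end{equation}
is a $\Pi_x$-martingale. In particular, the equation passes to subdomains and to later initial times.

By (A2) and Lemma~\ref{lem:geo}(2), the space $\cF_D$ embeds compactly into $C(\bar D)$. Let $(e_k)$ be an orthonormal basis of $L^2(D)$ consisting of Dirichlet eigenfunctions, with eigenvalues $\lambda_k\ge0$. With independent standard normal variables $\xi_k$, put
\[
\Phi_D:=\sum_k(1+\lambda_k)^{-1/2}\xi_ke_k.
\]
This is the Gaussian field with Cameron--Martin space $(\cF_D,\cE_1)$. Like $Z_D$, it vanishes off $D$.

\begin{lemma}\label{lem:gauss}
The fields $\Phi_D$ and $Z_D$ have continuous versions. There is a structural $\kappa>0$ with the following property. If $N$ is the $\kappa$-H\"older norm of $\Phi_D$ on $B_R(x)$, or of $\eps^{-1/2}Z_D$ on $[0,1]\times B_R(x)$, then
\[
\bbP(N>r)\le C_Re^{-c_Rr^2},\qquad r>0.
\]
The constants are structural for each fixed $R$, and do not depend on $D$ or $x$.
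\end{lemma}

For a symmetric Borel set $K\subset\CX$ and $f\in\cF_D$, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{eq:shift}
\bbP(\sqrt\eps\,\Phi_D-f\in K)\ge e^{-\cE_1(f)/(2\eps)}\,\bbP(\sqrt\eps\,\Phi_D\in K).
\end{equation}

The next lemma is the source of all bounds that are uniform in the initial and boundary data.

\begin{lemma}\label{lem:ko}
Let $K\ge1$. Suppose that $\partial_tw=\cL w+F$ in $B_1(x)$, and that $F\le-w^3/16$ wherever $w\ge K$. Then $w(t,x)\le C(K+t^{-1/2})$, with $C$ structural. If in addition $w(0,\cdot)\le K$ on $B_1(x)$, then $w(t,x)\le CK$.
\end{lemma}

Finally, we record three known results. In the first two, $S$ is a finite set.
\begin{itemize}
\item[(F1)] \emph{Griffiths--Ginibre inequalities} \cite{Gin70}. Consider a probability measure on $\R^S$ proportional to
\[
\exp\Big(\sum_{\{x,y\}}J_{xy}r_xr_y+\sum_xh_xr_x\Big)\prod_x\rho_x(\mathrm dr_x),
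\]
with $J,h\ge0$, with each $\rho_x$ even, and with all moments finite. Then monomials in $(r_x)$ have non-negative means and non-negative covariances.
\item[(F2)] \emph{FKG inequalities} \cite{KR80}. Suppose that a positive density on a product of intervals has a logarithm with non-negative mixed second derivatives. Then increasing functions are positively correlated. Moreover, the conditional law of some coordinates given the others is stochastically increasing in the latter.
\item[(F3)] \emph{Domination by product measures} \cite[Theorem~1.3]{LSS97}. For each $\Delta$ and $p<1$ there is $\eta>0$ with the following property. Let $(X_v)$ be a $\{0,1\}$-valued field on an infinite connected graph with degrees at most $\Delta$. Suppose that each $X_v$ equals $1$ with conditional probability at least $1-\eta$, given the values at all other vertices not adjacent to $v$. Then $(X_v)$ dominates Bernoulli site percolation with parameter $p$.
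\end{itemize}

\section{Proof of well-posedness}\label{sec:wp}

Let $D'\subset D$ be open and write $\tau=\tau_{D'}$. The Dynkin--Hunt formula reads
\[
p^D_t(x,y)-p^{D'}_t(x,y)=\Pi_x\big[p^D_{t-\tau}(Y_\tau,y);\,\tau<t\big].
\]
Integrating it against $W$, the stochastic Fubini theorem and Lemma~\ref{lem:geo}(5) give $Z_D-Z_{D'}=\cS_{D'}(Z_D,0)$. Hence \eqref{eq:sol} for $D$ implies \eqref{eq:sol} for $D'$. Also, if $u$ is a solution in $O$, then so is $u_{s+\cdot}$, for the shifted noise.

Let $u$ and $v$ be solutions in $D$. Their difference $w=u-v$ satisfies $\partial_tw=\cL w+(a-q)w$ in $D$, where
\begin{equation}\label{eq:q}
q:=u^2+uv+v^2\ge\max\{\tfrac14w^2,\tfrac34u^2\}.
\end{equation}
Integration by parts in \eqref{eq:mart} gives, pathwise,
\begin{equation}\label{eq:fk}
w_t(x)=\Pi_x\Big[w_{t-\sigma}(Y_\sigma)\exp\int_0^\sigma(a-q)(t-s,Y_s)\dd s\Big],\qquad\sigma=t\wedge\tau_D.
\end{equation}
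This yields the \textbf{comparison principle}: if $u\le v$ at time $0$ on $D$, and on $[0,t]\times\partial D$, then $u_t\le v_t$ on $D$.

\begin{lemma}\label{lem:bounds}
The following bounds are uniform in $x$ and in the solutions. For $|a|\le1$, $\eps=1$ and fixed $R$, the constants are structural.
\begin{enumerate}
\item Let $R\ge1$, and let $u$ be a solution in $B_{R+2}(x)$. Then
\[
\bbP\Big(\sup_{[1/2,1]\times B_{R+1}(x)}|u|>r\Big)\le C_Re^{-c_Rr^2}.
\]
For fixed $x$ and $R$, the laws of $u_1$ form a tight family on $C(\bar B_R(x))$.
\item Let $u$ and $v$ be solutions in $B_1(x)$. Then $|u_t(x)-v_t(x)|\le C(1+t^{-1/2})$. If $|u_0-v_0|\le1$ on $B_1(x)$, then $|u_t(x)-v_t(x)|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D=B_{R+2}(x)$ and $w=u-Z_D$, and put
\[
K:=2\Big(1+\sqrt{2|a|}+\sup_{[0,1]\times D}|Z_D|\Big).
\]
Where $w\ge K$, we have $u\ge w/2$ and $b(u)\le-u^3/2\le-w^3/16$. The same holds for $-w$ and $-u$. Apply Lemma~\ref{lem:ko} on each ball $B_1(y)$ with $y\in B_{R+1}(x)$. The tail bound then follows from Lemma~\ref{lem:gauss}.

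For tightness, let $D'=B_{R+1}(x)$, and let $N$ be the supremum of $|w|+|b(u)|$ on $[1/2,1]\times D'$. By \eqref{eq:mart} and (A3),
\[
|w_1(y)-P_h^{D'}w_{1-h}(y)|\le CNh,\qquad y\in\bar B_R(x),\ h\le1/2.
\]
Together with \eqref{eq:smooth} and (A2), this gives
\[
|w_1(y)-w_1(z)|\le C_RN\big(h+h^{-1/2}d(y,z)^{(d_w-d_h)/2}\big)
\]
for $y,z\in\bar B_R(x)$ with $d(y,z)\le1$. Since $h$ is arbitrary and $N$ is bounded in probability, tightness follows from Lemma~\ref{lem:gauss} and the Arzel\`a--Ascoli theorem.

(2) By \eqref{eq:q}, Lemma~\ref{lem:ko} applies to $\pm(u-v)$ with $K=1+3\sqrt{|a|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Step 1.} Let $f\in\CX$. We construct a solution $u^{D,f}$ in $D$ that equals $f$ at time $0$, and equals $f$ off $D$ at all times. The equation to be solved is
\[
u=Z_D+\cS_D(f,b(u)).
\]
Picard iteration in the supremum norm gives a continuous adapted solution up to a blow-up time. On a finite time interval, $w=u-Z_D$ satisfies $b(u)\le0$ wherever $w\ge K$, for some finite random $K$. Stopping \eqref{eq:mart} when $w\le K$ gives $w\le\max\{K,\sup_{\bar D}f\}$. The lower bound is symmetric, so there is no blow-up. Uniqueness follows from \eqref{eq:fk}.

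\emph{Step 2.} Let $u$ and $v$ be solutions in $B_{R+1}(x)$ with $|u_0-v_0|\le\eta\le1$ there. By Lemma~\ref{lem:bounds}(2), we have $|u-v|\le C$ on $\R_+\times\bar B_R(x)$. Hence \eqref{eq:fk} gives
\begin{equation}\label{eq:local}
\sup_{[0,T]\times B_{R/2}(x)}|u-v|\le e^{|a|T}\Big(\eta+C\sup_y\Pi_y(\tau_{B_{R/2}(y)}\le T)\Big).
\end{equation}
By Lemma~\ref{lem:geo}(3), the fields $u^{B_n(x),f}$ converge locally uniformly as $n\to\infty$. Their limit is a solution in $\X$. The same estimate gives uniqueness, and hence the Markov property. It also gives pathwise continuity in $f$, and hence the Feller property. The comparison principle passes to the limit.
\end{proof}

\section{Gibbs measures and the magnetization}\label{sec:gibbs}

\subsection{Finite-volume Gibbs measures}
For $\psi\in\CX$, let
\[
H_D\psi(x):=\Pi_x[e^{-\tau_D}\psi(Y_{\tau_D})].
\]
This function equals $\psi$ off $D$, and $|H_D\psi|\le\sup_{\partial D}|\psi|$ on $D$. On $\cF$, the map $H_D$ is the $\cE_1$-orthogonal projection onto $\cF_D^\perp$ \cite[Section~4.3]{FOT11}. By uniform approximation, $H_D\psi$ is therefore continuous for every $\psi\in\CX$.

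Let $\gamma_D^\psi$ be the law of $H_D\psi+\sqrt\eps\,\Phi_D$. Define the probability measure
\[
\mu_D^\psi(\mathrm d\phi)\propto\exp\Big(-\frac1\eps\int_DU(\phi)\dd m\Big)\gamma_D^\psi(\mathrm d\phi),\qquad U(r):=\frac{r^4}4-\frac{(a+1)r^2}2.
\]
A real number used as a superscript denotes a constant boundary condition.

For open $D'\subset D$ we have the \textbf{domain Markov property}:
\begin{equation}\label{eq:markov}
\gamma_D^\psi\big(\,\cdot\mid\phi|_{\X\setminus D'}\big)=\gamma_{D'}^\phi,\qquad
\mu_D^\psi\big(\,\cdot\mid\phi|_{\X\setminus D'}\big)=\mu_{D'}^\phi.
\end{equation}
To see this, expand $\Phi_D$ in an orthonormal basis of $(\cF_D,\cE_1)$ that extends a basis of $\cF_{D'}$. The series converges uniformly by the It\^o--Nisio theorem. It splits $\Phi_D$ into a copy of $\Phi_{D'}$ and an independent field that is fixed by $H_{D'}$. Since $H_{D'}H_D\psi=H_D\psi$, the first identity follows. The second follows because the weight factorizes over $D'$ and $D\setminus D'$.

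\begin{lemma}\label{lem:mix}
The measure $\mu_D^\psi$ is invariant for the process $u^{D,f}$ on the set of $f\in\CX$ that equal $\psi$ off $D$. There is $\delta_D>0$, independent of $\psi$, such that
\[
\big\|\operatorname{Law}(u^{D,\psi}_t)-\mu_D^\psi\big\|_{\mathrm{TV}}\le(1-\delta_D)^{\lfloor t/2\rfloor}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\cL_D$ be the Dirichlet generator and $h=H_D\psi$. The process $v=u-h$ solves the gradient system
\[
\mathrm dv=-\big((1-\cL_D)v+U'(v+h)\big)\dd t+\sqrt{2\eps}\dd W
\]
in $L^2(D)$. The operator $(1-\cL_D)^{-1}$ has finite trace by Lemma~\ref{lem:gauss}.

Replace $U$ by a $C^2$ function $U_N\ge\inf U$ that has bounded second derivative and equals $U$ on $[-N,N]$. Invariance of the corresponding Gibbs measure is then classical \cite[Section~8.6]{DZ96}. Indeed, if $v$ is replaced in the potential by its projection onto $e_1,\dots,e_n$, the system splits into a finite-dimensional Langevin equation and an independent Ornstein--Uhlenbeck process, and one lets $n\to\infty$.

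As $N\to\infty$, these Gibbs measures converge to $\mu_D^\psi$ in total variation. On a finite time interval, the truncated and the original solutions coincide for all large $N$. This proves invariance.

\emph{Step 2.} Let $u$ and $u'$ be two such processes with the same boundary values and the same noise, and let $w=u-u'$. By \eqref{eq:q},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2\le a\|w\|_2^2-\frac{\|w\|_2^4}{4m(D)}.
\]
Hence $\|w_1\|_2\le C_D$, whatever the initial and boundary data.

Let $\tilde u$ equal $u'$ up to time $1$. On $[1,2)$, let it solve the equation with the extra drift $g_t:=(u_t-\tilde u_t)/(2-t)$; it is constructed as in Section~\ref{sec:wp}. Then
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u-\tilde u\|_2^2\le\Big(a-\frac1{2-t}\Big)\|u-\tilde u\|_2^2.
\]
Therefore $\|g_t\|_2\le e^{|a|}C_D$, and $\|\tilde u_t-u_t\|_2\to0$ as $t\uparrow2$.

By Girsanov's theorem, there is an equivalent probability $\mathbb Q$ under which $\tilde u$ has the law of $u'$. The relative entropy of $\bbP$ with respect to $\mathbb Q$ is at most $\mathcal H:=e^{2|a|}C_D^2/(4\eps)$. Since $\tilde u_2=u_2$, the law of $u_2$ has relative entropy at most $\mathcal H$ with respect to the law of $u'_2$. By the Bretagnolle--Huber inequality, these two laws are at total variation distance at most $1-e^{-\mathcal H}/2$. Iterating this bound proves the lemma.
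\end{proof}

The lemma has two consequences. First, the estimates of Lemma~\ref{lem:bounds}(1) hold for $\phi$ under $\mu_D^\psi$, uniformly in $\psi$ and in $D\supset B_{R+2}(x)$. Second, the comparison principle gives
\begin{equation}\label{eq:monobc}
\mu_D^\psi(F)\le\mu_D^M(F)\qquad\text{if }M\ge\sup\nolimits_{\bar D}\psi,
\end{equation}
for every bounded measurable increasing function $F$ of $\phi|_{\bar D}$.

\subsection{Correlation inequalities}\label{sec:corr}
Let $S_n$ be increasing finite subsets of $D$ whose union is dense in $D$. When needed, we also require the union to be dense in finitely many given subsets of $D$. Let $\pi_n:D\to S_n$ be a measurable nearest-point map, and define
\[
\mu_n(\mathrm d\phi)\propto\exp\Big(-\frac1\eps\int_DU(\phi\circ\pi_n)\dd m\Big)\gamma_D^\psi(\mathrm d\phi).
\]
The weights are uniformly bounded and converge pointwise. Hence $\mu_n\to\mu_D^\psi$ in total variation, and the means of $\phi(x)$ converge too.

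Under $\gamma_D^\psi$, the vector $(\phi(x))_{x\in S_n}$ is a non-degenerate Gaussian, because functions in $\cF_D$ can take arbitrary values on $S_n$. By \eqref{eq:markov}, the conditional mean of $\phi(x)$ given the other coordinates is $H_{D'}\phi(x)$, where $D'=D\setminus(S_n\setminus\{x\})$. This is a non-negative linear combination of those coordinates, plus a constant that is non-negative if $\psi\ge0$ and zero if $\psi=0$. Consequently, under $\mu_n$ the vector has a density proportional to
\begin{equation}\label{eq:ferro}
\exp\Big(\sum_{\{x,y\}}J_{xy}r_xr_y+\sum_xh_xr_x\Big)\prod_x\rho_x(r_x),
\end{equation}
with $J\ge0$ and with each $\rho_x$ smooth, positive and even. Moreover, $h\ge0$ if $\psi\ge0$, and $h=0$ if $\psi=0$.

\begin{lemma}\label{lem:corr}
\begin{enumerate}
\item Let $K$ and $K'$ be compact. The events $\{\phi\le0\text{ on }K\}$ and $\{\phi\le0\text{ on }K'\}$ are positively correlated under $\mu_D^\psi$.
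\item For $M\ge0$ and $x\in D$, the quantity $\eps^{-1/2}\mu_D^{\sqrt\eps M}(\phi(x))$ is non-decreasing in $a$ and non-increasing in $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field is deterministic off $D$, so only $K\cap D$ and $K'\cap D$ matter. Apply (F2) under $\mu_n$ to the corresponding events on $K\cap S_k$ and $K'\cap S_k$, where $k\le n$. Then let $n\to\infty$, and afterwards $k\to\infty$.

(2) Take $x\in S_1$ and write $\phi=\sqrt\eps\,\phi'$. The Gaussian reference law of $\phi'$ does not depend on $a$ or $\eps$, and the potential becomes $\eps r^4/4-(a+1)r^2/2$. Under $\mu_n$, the derivatives of the mean of $\phi'(x)$ in $a$ and in $-\eps$ are non-negative combinations of the covariances of $\phi'(x)$ with $\phi'(y)^2$ and with $\phi'(y)^4$. These are non-negative by (F1). Let $n\to\infty$.
\end{proof}

\subsection{A criterion for ergodicity}
For $R\ge3$, put
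\[
\fm_R(x):=\sup_{\psi\in\CX}\mu_{B_R(x)}^\psi(\phi(x))=\sup_{M>0}\mu_{B_R(x)}^M(\phi(x)).
\]
The two suprema agree by \eqref{eq:monobc}. They are finite, and they are non-negative because $\psi=0$ gives mean zero. By \eqref{eq:markov}, $\fm_R(x)$ is non-increasing in $R$. The \textbf{magnetization} is
\[
\fm(x):=\lim_{R\to\infty}\fm_R(x).
\]
By Lemma~\ref{lem:corr}(2),
\begin{equation}\label{eq:monom}
\eps^{-1/2}\fm(x)\text{ is non-decreasing in }a\text{ and non-increasing in }\eps.
\end{equation}

\begin{prop}\label{prop:criterion}
If $\fm\equiv0$, then \eqref{eq:ac} is ergodic. Otherwise symmetry breaking occurs. Moreover, \eqref{eq:sync} implies $\fm\equiv0$.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that for each $x$ there is an invariant measure $\nu$ with $\nu(\phi(x))=\fm(x)$. Let $D_n=B_n(x)$, and choose $M_n$ such that $\nu_n:=\mu_{D_n}^{M_n}$ satisfies $\nu_n(\phi(x))\to\fm(x)$. By Lemma~\ref{lem:bounds}(1), a subsequence of $(\nu_n)$ converges weakly to some $\nu$, and $\nu(\phi(x))=\fm(x)$.

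Let $F$ be a bounded function that is Lipschitz for the supremum norm on some compact set. Let $Q_t$ be the transition semigroup of \eqref{eq:ac}, and put $Q^n_tF(f):=\E F(u_t^{D_n,f})$. Then $\nu_n(Q_t^nF)=\nu_n(F)$ by Lemma~\ref{lem:mix}. By \eqref{eq:local}, $Q_t^nF\to Q_tF$ uniformly. Since $Q_tF$ is continuous, we get $\nu(Q_tF)=\nu(F)$. Such functions $F$ determine a measure, so $\nu$ is invariant.

In particular, symmetry breaking occurs if $\fm\not\equiv0$.

\emph{Step 2.} We show that
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\ \sup_{u_0}\ \E u_t(x)\le\fm(x).
\end{equation}
Fix $R\ge3$ and $T\ge2$, put $D=B_R(x)$, and let $t\ge T+1$. Let $v$ be the solution in $D$ started at time $t-T$, with initial and boundary values equal to $M$. Let
\[
E_M:=\{u\le M\text{ on }[t-T,t]\times\bar D\}.
\]
On $E_M$, the comparison principle gives $u_t(x)\le v_t(x)$. By Lemma~\ref{lem:bounds}(1), the second moments of $u_t(x)$ and $v_t(x)$ are bounded uniformly in $M$, $t$ and $u_0$. The same lemma shows that $\bbP(E_M^c)\to0$ as $M\to\infty$, uniformly in $t$ and $u_0$. By Lemma~\ref{lem:mix} and the Cauchy--Schwarz inequality,
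\[
\E u_t(x)\le\fm_R(x)+C(1-\delta_D)^{\lfloor T/2\rfloor/2}+C\,\bbP(E_M^c)^{1/2}.
\]
Here it is essential that $\delta_D$ does not depend on $M$. Letting $M$, then $T$, then $R$ tend to infinity gives \eqref{eq:limsup}.

\emph{Step 3.} Suppose that $\fm\equiv0$. Let $\bar u$ and $\underline u$ be the solutions started from $u_0\vee v_0$ and $u_0\wedge v_0$. Then
\[
\E|u_t(x)-v_t(x)|\le\E\bar u_t(x)-\E\underline u_t(x).
\]
Applying \eqref{eq:limsup} to $\bar u$ and to $-\underline u$ gives \eqref{eq:sync}.

Finally, \eqref{eq:sync} forces any two invariant measures to have the same finite-dimensional distributions. With Step~1, it follows that there is exactly one invariant measure. This measure is then symmetric, so Step~1 gives $\fm\equiv0$.
\end{proof}

\subsection{The positive cluster of the boundary}
Let $M>0$, and let $\phi\in\CX$ equal $M$ off $D$. Define $\mathcal K=\mathcal K(\phi)$ as the union of the components of $\{\phi>0\}$ that meet $\X\setminus D$. Since $\X$ is geodesic, these components are open and path-connected. Thus $\mathcal K$ is open, it contains $\X\setminus D$, and $\phi=0$ on $\partial\mathcal K$.

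\begin{lemma}\label{lem:flip}
For $x\in D$, we have $\mu_D^M(\phi(x))=\mu_D^M\big(\phi(x)\one_{\{x\in\mathcal K\}}\big)$.
\end{lemma}

\begin{proof}
Let $\Theta\phi$ equal $\phi$ on $\mathcal K$ and $-\phi$ elsewhere. It suffices to show that $\Theta$ preserves $\gamma_D^M$. Indeed, $U$ is even, so $\Theta$ then preserves $\mu_D^M$, and $(\phi+\Theta\phi)/2=\phi\one_{\mathcal K}$.

\emph{Step 1.} Cover $\bar D$ by finitely many closed balls $Q_i$ of diameter at most $1/n$, and put $I(\phi):=\{i:Q_i\cap\mathcal K(\phi)\neq\emptyset\}$. For a set $I$ of indices, let
\[
K_I:=(\X\setminus D)\cup\bigcup_{i\in I}Q_i,\qquad O_I:=\X\setminus K_I.
\]
Suppose that $I(\phi)=I$. Then the closure of $\mathcal K(\phi)$ lies in $K_I$. If $\phi'=\phi$ on $K_I$, then $\phi'$ is positive on $\mathcal K(\phi)$ and vanishes on its boundary, so $\mathcal K(\phi')=\mathcal K(\phi)$.

It follows that $\{I(\phi)=I\}=\{I(H_{O_I}\phi)=I\}$, and this event is measurable with respect to $\phi|_{K_I}$. By \eqref{eq:markov}, the field $\phi-H_{O_I}\phi$ is symmetric and independent of $\phi|_{K_I}$. Summing over $I$, we conclude that
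\[
\Theta_n\phi:=2H_{O_{I(\phi)}}\phi-\phi
\]
preserves $\gamma_D^M$.

\emph{Step 2.} Fix $\phi$, let $I=I(\phi)$, and let $\omega_n$ be the modulus of continuity of $\phi$ at distance $1/n$. Each point of $K_I\setminus\mathcal K$ is within $1/n$ of $\mathcal K$. Following a geodesic, it is also within $1/n$ of $\partial\mathcal K$. Hence $|\phi|\le\omega_n$ on $K_I\setminus\mathcal K$. This set contains $\partial O_I$, so $|H_{O_I}\phi|\le\omega_n$ on $O_I$. Therefore $\|\Theta_n\phi-\Theta\phi\|_\infty\le2\omega_n\to0$, and $\Theta$ preserves $\gamma_D^M$.
\end{proof}

\section{Proof of ergodicity}\label{sec:erg}

\subsection{Spaces with \texorpdfstring{$p_c=1$}{pc=1}}
For $v\in V$, let $N_v:=\{\phi\le0\text{ on }\bar B_1(v)\}$.

\begin{lemma}\label{lem:negative}
There is $\delta>0$ such that $\mu_{B_3(v)}^\psi(N_v)\ge\delta$ for all $v\in V$ and $\psi\in\CX$.
\end{lemma}

\begin{proof}
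Let $B=B_2(v)$. By Lemmas~\ref{lem:gauss} and~\ref{lem:bounds}(1), we can choose $K$, independent of $v$ and $\psi$, such that
\[
\mu_{B_3(v)}^\psi\big(\sup\nolimits_{\bar B}|\phi|\le K\big)\ge\tfrac12,\qquad
\bbP\big(\sqrt\eps\,\|\Phi_B\|_\infty\le K\big)\ge\tfrac12.
\]
By \eqref{eq:markov}, it is enough to bound $\mu_B^{\psi'}(N_v)$ from below when $|\psi'|\le K$ on $\partial B$.

By \eqref{eq:shift} and Lemma~\ref{lem:geo}(4), the event $\|\sqrt\eps\,\Phi_B+2K\chi_v\|_\infty\le K$ has probability at least some $c>0$. On this event, $\phi=H_B\psi'+\sqrt\eps\,\Phi_B$ belongs to $N_v$ and satisfies $|\phi|\le4K$ on $B$. The potential $U$ is bounded below on $\R$ and bounded on $[-4K,4K]$, and $m(B)\le C$. The claim follows.
\end{proof}

\begin{prop}\label{prop:upper}
If $p_c=1$, then $\fm\equiv0$ for all $a$ and $\eps$.
\end{prop}

\begin{proof}
Fix $x$, let $D=B_R(x)$ with $R$ large, and sample $\phi$ from $\mu_D^M$ with $M>0$. Let $V_D:=\{v\in V:B_3(v)\subset D\}$. Take fair $\{0,1\}$-valued variables $(\zeta_v)$, independent of each other and of $\phi$, and put $X_v:=\zeta_v\one_{N_v}$ for $v\in V_D$.

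\emph{Step 1.} We bound from below the conditional probability that $X_v=1$, given all the other $X_w$. Conditioning on their values multiplies the law of $\phi$ by a constant times
\[
\prod_{w:\,X_w=1}\one_{N_w}\prod_{w:\,X_w=0}\big(1-\tfrac12\one_{N_w}\big).
\]
Condition further on $\phi=\psi$ off $B:=B_3(v)$. The factors with $\bar B_1(w)\cap B=\emptyset$ become constants. At most $\Delta$ factors remain, where $\Delta$ is structural.

The remaining factors of the first kind multiply to $\one_{N'}$, where $N'=\{\phi\le0\text{ on }K'\}$ for some compact $K'$. Those of the second kind multiply to a function $\Xi$ with values in $[2^{-\Delta},1]$. By Lemmas~\ref{lem:corr}(1) and~\ref{lem:negative},
\[
\mu_B^\psi(\one_{N_v}\one_{N'}\Xi)\ge2^{-\Delta}\mu_B^\psi(N_v\cap N')\ge2^{-\Delta}\delta\,\mu_B^\psi(\one_{N'}\Xi).
\]
So the conditional probability that $X_v=1$ is at least $\delta':=2^{-\Delta-1}\delta$. Revealing the variables one at a time shows that $\{v\in V_D:X_v=0\}$ is dominated by Bernoulli site percolation with parameter $1-\delta'$.

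\emph{Step 2.} If $x\in\mathcal K$, then $\phi>0$ along a path from $x$ to $\X\setminus D$. Every $v\in V_D$ whose ball $B_1(v)$ meets this path has $X_v=0$. Hence $\Gamma$ contains a path of such vertices from $V\cap B_1(x)$ to $V\setminus B_{R-5}(x)$.

Since $1-\delta'<p_c$, the probability of this event tends to zero as $R\to\infty$, uniformly in $M$. By Lemma~\ref{lem:flip} and the uniform second moment bound,
\[
\fm_R(x)\le C\sup_{M>0}\mu_D^M(x\in\mathcal K)^{1/2}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Small values of \texorpdfstring{$a$}{a}}

\begin{prop}\label{prop:small}
Let $\eps=1$. There is a structural $a_1>0$ such that $\fm\equiv0$ whenever $a\le a_1$.
\end{prop}

\begin{proof}
By \eqref{eq:monom}, we may assume that $0\le a\le1$. All constants below are structural.

\emph{Step 1.} We find $h>0$ such that, for every solution $u$,
\begin{equation}\label{eq:anti}
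\bbP(|u_t(y)|\ge h)\ge\tfrac12,\qquad t\ge1,\ y\in\X.
\end{equation}
By a shift in time, it suffices to take $t=1$. Let $D=B_1(y)$, let $h\le1/(2C_0)$, and let $N$ be the supremum of $|u|$ on $[1/2,1]\times\bar D$. Use \eqref{eq:sol} from time $1-h$, together with (A3). This gives
\[
u_1(y)=P^D_hu_{1-h}(y)+\zeta+\varrho,\qquad|\varrho|\le Ch(1+N^3).
\]
Here $\zeta$ is a centered Gaussian variable, independent of $u_{1-h}$, with variance
\[
2\int_0^h\|p^D_s(y,\cdot)\|_2^2\dd s\ge\frac2{m(D)}\int_0^h\Pi_y(\tau_D>s)^2\dd s\ge ch.
\]
Hence $\bbP(|u_1(y)|<h)\le\bbP(N>K)+C(1+K^3)\sqrt h$ for every $K$. Choose $K$ large by Lemma~\ref{lem:bounds}(1), and then choose $h$ small.

\emph{Step 2.} Let $s\mapsto y_s$ be a deterministic continuous path, and put
\[
J:=\int_1^2\one\{|u_s(y_s)|\ge h\}\dd s.
\]
Then $0\le J\le1$, and $\E J\ge1/2$ by \eqref{eq:anti}. By convexity, there is $c_1>0$ such that, for every initial condition,
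\[
\E\exp\Big(-\frac34\int_0^2u_s(y_s)^2\dd s\Big)\le\E e^{-3h^2J/4}\le e^{-2c_1}.
\]
By Lemma~\ref{lem:bounds}(2), any two solutions satisfy $|u_s-v_s|\le C$ on $\X$ for $s\ge1$. Apply \eqref{eq:fk} from time $1$, let $D\uparrow\X$, and use \eqref{eq:q}. Then apply the last display on successive time intervals of length two, using the Markov property of $u$. We obtain
\[
\E|u_t(x)-v_t(x)|\le Ce^{at}\,\Pi_x\E\exp\Big(-\frac34\int_1^tu_s(Y_{t-s})^2\dd s\Big)\le Ce^{(a-c_1)t}.
\]
For $a\le a_1:=\min\{1,c_1/2\}$, this gives \eqref{eq:sync}. Proposition~\ref{prop:criterion} then gives $\fm\equiv0$.
\end{proof}

\section{Proof of symmetry breaking}\label{sec:ssb}

In Sections~\ref{sec:zero} and~\ref{sec:perc} we take $\eps\le1$ and $a\ge0$, and we write $A:=\sqrt{a+1}$. Up to an additive constant, $U(r)=(r^2-A^2)^2/4$.

\subsection{Balls without zeros}\label{sec:zero}
Fix $v\in V$, and put $B=B_2(v)$ and $\chi=\chi_v$. We will compare the field in $B$ with an auxiliary one that has zero boundary values, and whose wells merge near the boundary. Its law is
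\[
\tilde\mu(\mathrm d\phi)\propto e^{-\mathcal U(\phi)/\eps}\gamma_B^0(\mathrm d\phi),\qquad\mathcal U(\phi):=\frac14\int_B(\phi^2-A^2\chi^2)^2\dd m.
\]
The point of this choice is that $A\chi$ satisfies the boundary condition at a cost of order $A^2$, whereas a zero near $v$ costs much more.

\begin{lemma}\label{lem:laplace}
There is a structural $A_0$ such that, for $A\ge A_0$,
\[
\tilde\mu\big(\min\nolimits_{\bar B_1(v)}|\phi|\le1\big)\le2e^{-A^2/\eps}.
\]
\end{lemma}

\begin{proof}
All constants in this proof are structural. Choose $K$ with $\bbP(\|\Phi_B\|_\infty\le K)\ge1/2$. By \eqref{eq:shift},
\[
\gamma_B^0(\|\phi-A\chi\|_\infty\le K)\ge\tfrac12e^{-CA^2/\eps}.
\]
On this event $\mathcal U(\phi)\le CA^2$. Hence the normalizing constant satisfies
\begin{equation}\label{eq:Z}
\gamma_B^0(e^{-\mathcal U/\eps})\ge e^{-C_1A^2/\eps}.
\end{equation}
Let $[\phi]$ be the $\kappa$-H\"older seminorm of $\phi$ on $B$. By Lemma~\ref{lem:gauss}, there is $L$ such that
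\[
\gamma_B^0([\phi]>LA)\le e^{-(C_1+1)A^2/\eps}.
\]
Since $\mathcal U\ge0$, it follows from \eqref{eq:Z} that $\tilde\mu([\phi]>LA)\le e^{-A^2/\eps}$.

Choose $\rho\le1/2$ with $L\rho^\kappa\le1/4$, and let $A\ge4$. Suppose that $[\phi]\le LA$, and that $|\phi(y)|\le1$ for some $y\in\bar B_1(v)$. On $B_\rho(y)$ we then have $|\phi|\le A/2$ and $\chi=1$. By (A1), $\mathcal U(\phi)\ge cA^4$. By \eqref{eq:Z}, this event has $\tilde\mu$-probability at most $e^{(C_1A^2-cA^4)/\eps}$, which is at most $e^{-A^2/\eps}$ for large $A$.
\end{proof}

Let $G_v:=\{|\phi|\ge1\text{ on }\bar B_1(v)\}$. Its probability cannot be bounded below uniformly in the boundary condition, because boundary values of opposite signs can force a zero. We therefore condition only on the modulus.

\begin{lemma}\label{lem:modulus}
Let $A\ge A_0$ and $B=B_2(v)\subset D$. Then, almost surely,
\[
\mu_D^0\big(G_v\,\big|\,|\phi(y)|,\ y\notin B\big)\ge1-2e^{-A^2/\eps}.
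\]
\end{lemma}

\begin{proof}
We use the measures $\mu_n$ of Section~\ref{sec:corr}, with $\psi=0$ and with $\bigcup_nS_n$ dense also in $D\setminus B$.

\emph{Step 1.} By \eqref{eq:ferro}, the vector $(|\phi(x)|)_{x\in S_n}$ has, under $\mu_n$, a density proportional to $\mathcal Z(r)\prod_x\rho_x(r_x)$ on $[0,\infty)^{S_n}$, where
\[
\mathcal Z(r):=\sum_{s\in\{\pm1\}^{S_n}}\exp\Big(\sum_{\{x,y\}}J_{xy}r_xr_ys_xs_y\Big).
\]
Write $\langle\cdot\rangle$ and $\langle\cdot\,;\cdot\rangle$ for the mean and covariance in this Ising model. For $x\ne y$, (F1) gives
\[
\partial_x\partial_y\log\mathcal Z=J_{xy}\langle s_xs_y\rangle+\sum_{z,z'}J_{xz}J_{yz'}r_zr_{z'}\langle s_xs_z;s_ys_{z'}\rangle\ge0.
\]
So (F2) applies to the modulus.

Consider the conditional law of $|\phi|$ on $S_n\cap B$, given $|\phi|$ on $S_n\setminus B$. By (F2), it decreases stochastically when the given values are replaced by zero. It decreases again when it is reweighted by the decreasing function
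\[
\exp\Big(-\frac{A^2}{2\eps}\int_D\big((1-\chi^2)\phi^2\big)\circ\pi_n\dd m\Big).
\]
Let $D_n:=D\setminus(S_n\setminus B)$. After these two changes we obtain the law of $|\phi|$ on $S_n\cap B$ under
\[
\tilde\mu_n(\mathrm d\phi)\propto\exp\Big(-\frac1{4\eps}\int_D(\phi^2-A^2\chi^2)^2\circ\pi_n\dd m\Big)\gamma_{D_n}^0(\mathrm d\phi).
\]
Put $G^k:=\{|\phi|\ge1\text{ on }S_k\cap\bar B_1(v)\}$ and $G':=\{\min_{\bar B_1(v)}|\phi|>1\}\subset G^k$. For $j,k\le n$, and for every bounded function $F\ge0$ of the values of $|\phi|$ on $S_j\setminus B$, we have shown that
\begin{equation}\label{eq:modn}
\mu_n(\one_{G^k}F)\ge\tilde\mu_n(G')\,\mu_n(F).
\end{equation}

\emph{Step 2.} By \eqref{eq:markov}, the field $\Phi_D-\E[\Phi_D\mid\Phi_D|_{S_n\setminus B}]$ has the law of $\Phi_{D_n}$. By martingale convergence in the separable Banach space $C(\bar D)$, it converges uniformly, almost surely, to
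\[
\Phi_D-\E[\Phi_D\mid\Phi_D|_{\X\setminus B}].
\]
The limit has the law of $\Phi_B$. The weights defining $\tilde\mu_n$ are bounded by one and converge along these fields. Hence $\tilde\mu_n\to\tilde\mu$ weakly. Since $G'$ is open, $\liminf_n\tilde\mu_n(G')\ge\tilde\mu(G')$.

Let $n\to\infty$ in \eqref{eq:modn}, and then $k\to\infty$. This gives
\[
\mu_D^0(\one_{G_v}F)\ge\tilde\mu(G')\,\mu_D^0(F).
\]
As $j$ varies, the functions $F$ generate the $\sigma$-field of the modulus off $B$. Lemma~\ref{lem:laplace} completes the proof.
\end{proof}

\subsection{Percolation of the sign}\label{sec:perc}

\begin{prop}\label{prop:lower}
Suppose that $p_c<1$. There is $\Lambda<\infty$ such that $\fm\not\equiv0$ whenever $\eps\le1$, $A\ge A_0$ and $A^2/\eps\ge\Lambda$.
\end{prop}

\begin{proof}
Fix $o\in V$ and $p\in(p_c,1)$. Let $\theta>0$ be the probability that $o$ lies in an infinite cluster of Bernoulli site percolation on $\Gamma$ with parameter $p$.

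\emph{Step 1.} Let $R\ge3$ and $D=B_{R+4}(o)$, and sample $\phi$ from $\mu_D^0$. Put $X_v:=\one_{G_v}$ if $B_2(v)\subset D$, and $X_v:=1$ otherwise. The variables $X_w$ with $d(v,w)\ge3$ are functions of $|\phi|$ off $B_2(v)$. Apply (F3) to the graph on $V$ that joins points at distance less than $3$. By Lemma~\ref{lem:modulus}, the field $(X_v)$ dominates Bernoulli percolation with parameter $p$ once $A^2/\eps\ge\Lambda$, where $\Lambda$ does not depend on $R$.

With probability at least $\theta$, therefore, $\Gamma$ contains a path from $o$ to $V\setminus B_R(o)$ along which $G_v$ holds. A geodesic between adjacent vertices $v$ and $w$ lies in $\bar B_1(v)\cup\bar B_1(w)$. Hence $|\phi|\ge1$ along a continuous path from $o$ to $\X\setminus B_R(o)$, and the sign of $\phi$ is constant on this path.

Let $E$ be the event that $\phi(o)\ge1$ and that $\phi>0$ along some path from $o$ to $\partial B_R(o)$ inside $\bar B_R(o)$. Since $\mu_D^0$ is symmetric, $\mu_D^0(E)\ge\theta/2$.

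\emph{Step 2.} By \eqref{eq:markov}, there is $\psi$ with $\mu_{B_R(o)}^\psi(E)\ge\theta/2$. The event $E$ is increasing and depends only on the field in $\bar B_R(o)$. So \eqref{eq:monobc} gives $\mu_{B_R(o)}^M(E)\ge\theta/2$ for some $M>0$. Under this last measure, $E$ implies $o\in\mathcal K$. Since $\phi>0$ on $\mathcal K$, Lemma~\ref{lem:flip} yields
\[
\fm_R(o)\ge\mu_{B_R(o)}^M\big(\phi(o)\one_{\{o\in\mathcal K\}}\big)\ge\theta/2.
\]
Letting $R\to\infty$ gives $\fm(o)\ge\theta/2$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:noise}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $(m,\cE)$ by $(m/\eps,\cE/\eps)$. This leaves $\cL$ and $\Gamma$ unchanged, preserves (A1)--(A3) with a different $C_0$, and turns \eqref{eq:ac} into the same equation with $\eps=1$. So we may assume that $\eps=1$.

Let $a_c:=\inf\{a:\fm\not\equiv0\}$, with $\inf\emptyset=\infty$. Parts (1) and (2) follow from \eqref{eq:monom} and Proposition~\ref{prop:criterion}. Proposition~\ref{prop:small} gives $a_c>0$. Part (3) follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
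\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $\eps_c:=\sup\{\eps:\fm\not\equiv0\}$, with $\sup\emptyset=0$. By \eqref{eq:monom} and Proposition~\ref{prop:criterion}, the equation is ergodic for $\eps>\eps_c$, and symmetry breaking occurs for $\eps<\eps_c$. If $p_c=1$, then $\eps_c=0$ by Proposition~\ref{prop:upper}.

For $\ell>0$, consider the rescaled space
\[
d'=d/\ell,\qquad m'=\ell^{-d_h}m,\qquad\cE'=\ell^{d_w-d_h}\cE.
\]
It satisfies (A1)--(A3) with the same constants, and its generator is $\ell^{d_w}\cL$. Its net graph is roughly isometric to $\Gamma$. If $u$ solves \eqref{eq:ac} with parameters $(1,\eps)$, then $u'_t:=\ell^{d_w/2}u_{\ell^{d_w}t}$ solves it on the rescaled space with parameters
\[
a'=\ell^{d_w},\qquad\eps'=\ell^{2d_w-d_h}\eps.
\]
This change of variables preserves both ergodicity and symmetry breaking.

First choose $\ell$ with $a'\le a_1$, and then $\eps$ with $\eps'=1$. Proposition~\ref{prop:small} gives ergodicity for this $\eps$, so $\eps_c<\infty$.

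Finally, suppose that $p_c<1$, and fix $\ell$ with $a'+1\ge A_0^2$. This is possible because $A_0$ is structural. Proposition~\ref{prop:lower}, applied on the rescaled space, gives symmetry breaking for all small $\eps$. Hence $\eps_c>0$.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:geo}}
(1) Let $r\le1/2$. The balls of radius $r/2$ around a maximal $r$-separated subset of $B_{3/4}(x)$ are disjoint and lie in $B_1(x)$. By (A1), there are at most $Cr^{-d_h}$ of them, and the concentric balls of radius $r$ cover $B_{3/4}(x)$. Next, if some balls of radius $1/2$ cover $B_R(x)$, then the concentric balls of radius $3/4$ cover $B_{R+1/4}(x)$, because $\X$ is geodesic. Induction on $R$ gives the claim.

(2) Average the inequality $f(x)^2\le2|f(x)-f(y)|^2+2f(y)^2$ over $y\in B_r(x)$, and use (A1) and (A2).

(3) Before leaving $B_R(x)$, the diffusion makes at least $\lfloor R\rfloor-1$ successive exits from unit balls centered at its current position. By (A3), each of them takes time at least $1/(2C_0)$ with conditional probability at least $1/2$.

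(4) Let $B=B_2(x)$ and $g=\int_0^\infty e^{-t}P^B_t\one\dd t\in\cF_B$. Then $\cE_1(g)=\int g\dd m\le m(B)$. By (A3), $g\ge c$ on $\bar B_{3/2}(x)$. Take $\chi_x=\min\{1,g/c\}$.

(5) The function $\cS_D(0,F)(t,\cdot)=\int_0^tP_s^DF(t-s,\cdot)\dd s$ is jointly continuous, by \eqref{eq:smooth}, (A2) and dominated convergence.

Next, the functions $f=(1-\cL)^{-1}k$, with $k$ continuous and compactly supported, are $\cE_1$-dense in $\cF$. By part (2) and regularity, their restrictions are uniformly dense in $C(\bar D)$. Let $g$ be a finite sum of products $\alpha(t)f(x)$, with $f$ of this form and $\alpha\in C^1$. Dynkin's formula gives
\[
\cS_D(g,0)=g+\cS_D(0,\cL g-\partial_tg),
\]
which is continuous. A general $g$ is a uniform limit of such sums. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}
For $\Lambda\ge1$, and for $\ell(f)=f(x)$ or $\ell(f)=f(x)-f(y)$, we have
\[
\sum_k\frac{\ell(e_k)^2}{\lambda_k+\Lambda}=\sup\big\{\ell(f)^2:\ f\in\cF_D,\ \cE(f,f)+\Lambda\|f\|_2^2\le1\big\}.
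\]
Use (A2) with $\Lambda=1$, and Lemma~\ref{lem:geo}(2) with $r=\Lambda^{-1/d_w}$. For $d(x,y)\le1$, this gives
\[
\sum_k\frac{(e_k(x)-e_k(y))^2}{\lambda_k+1}\le C_0d(x,y)^{d_w-d_h},\qquad
\sum_k\frac{e_k(x)^2}{\lambda_k+\Lambda}\le C\Lambda^{-(1-d_h/d_w)}.
\]
These bound the variance and the increments of $\Phi_D$.

Next, $\eps^{-1/2}Z_D(t,x)=\sum_kz_k(t)e_k(x)$, where the $z_k$ are independent Ornstein--Uhlenbeck processes with rates $\lambda_k$, started from zero. For $s\ne t$ in $[0,1]$,
\[
\E z_k(t)^2\le\frac4{\lambda_k+1},\qquad\E(z_k(t)-z_k(s))^2\le\frac4{\lambda_k+|t-s|^{-1}}.
\]
Hence $\eps^{-1/2}Z_D$ has bounded variance. Its increments have variance at most
\[
C\big(d(x,y)^{d_w-d_h}+|t-s|^{1-d_h/d_w}\big).
\]
The covering numbers of $B_R(x)$ and of $[0,1]\times B_R(x)$ are polynomial, by Lemma~\ref{lem:geo}(1). The Kolmogorov--Chentsov theorem for metric spaces \cite[Theorem~1.1]{KU23} therefore gives continuous versions with $\E N\le C_R$, for a small structural $\kappa$. Gaussian concentration for the norm $N$ gives the tail bound. Longer time intervals are handled in the same way. \qed

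\subsection{Proof of Lemma~\ref{lem:ko}}
\emph{Step 1.} Suppose that $M:=w(s,y)\ge2K$, and put
\[
h:=192M^{-2},\qquad\rho:=(8C_0h)^{1/d_w}.
\]
Assume that $\rho\le1$ and $B_\rho(y)\subset B_1(x)$. Assume also that either $h\le s$ or $w(0,\cdot)\le K$. We claim that $w>2M$ somewhere in $[(s-h)^+,s]\times\bar B_\rho(y)$.

Suppose not. Start the martingale \eqref{eq:mart} from $(s,y)$, and stop it as soon as $w\le M/2$, or time $h$ has elapsed, or $Y$ has left $B_\rho(y)$. Under our assumptions, this happens no later than time $s$. Before it happens, $F\le-M^3/128$.

In the first case, the stopped value is at most $M/2$. In the second, it is at most $2M-hM^3/128=M/2$. In the third, it is at most $2M$, and this case has probability at most $1/8$ by (A3). Optional stopping gives $M\le M/2+M/4$, a contradiction.

\emph{Step 2.} Let $M_0=w(t,x)\ge2K$, and iterate Step~1 from $(t,x)$. As long as the iteration continues, it produces points at which $w\ge2^kM_0$. The total time used is at most $256M_0^{-2}$, and the total distance is at most $CM_0^{-2/d_w}$.

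Let $C$ be a large structural constant. Suppose that $M_0>C(K+t^{-1/2})$, or that $M_0>CK$ and $w(0,\cdot)\le K$. Then the assumptions of Step~1 hold at every stage. This makes $w$ unbounded on the compact set $[0,t]\times\bar B_1(x)$, which contradicts its continuity. \qed

\begin{thebibliography}{DGRSY20}

\bibitem[Bar98]{Bar98} M.~T. Barlow, \emph{Diffusions on fractals}, Lectures on Probability Theory and Statistics (Saint-Flour, 1995), Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem[BB92]{BB92} M.~T. Barlow and R.~F. Bass, \emph{Transition densities for Brownian motion on the Sierpinski carpet}, Probab. Theory Related Fields 91 (1992), 307--330.

\bibitem[BP88]{BP88} M.~T. Barlow and E.~A. Perkins, \emph{Brownian motion on the Sierpi\'nski gasket}, Probab. Theory Related Fields 79 (1988), 543--623.

\bibitem[BDW25]{BDW25} R.~Bauerschmidt, B.~Dagallier and H.~Weber, \emph{Holley--Stroock uniqueness method for the $\varphi^4_2$ dynamics}, preprint, 2025.

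\bibitem[BDV26]{BDV26} D.~A. Bignamini, F.~C. De~Vecchi and C.~Villanueva Mariz, \emph{Integration by parts and DLR equations for SPDEs on the whole line}, arXiv:2611.14199.

\bibitem[CY26a]{CY26a} H.~Chen and S.~Yang, \emph{Hydrodynamic and dynamical $\Phi^4$ limits of Ising--Kac models with diffusion-based interactions on the Sierpi\'nski gasket}, arXiv:2610.38982.

\bibitem[CY26b]{CY26b} H.~Chen and Y.~Yang, \emph{Wick renormalized parabolic stochastic quantization equations on rough metric measure spaces}, arXiv:2605.05442.

\bibitem[DZ96]{DZ96} G.~Da~Prato and J.~Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

\bibitem[DHYZ25]{DHYZ25} P.~Duch, M.~Hairer, J.~Yi and W.~Zhao, \emph{Ergodicity of infinite volume $\Phi^4_3$ at high temperature}, preprint, 2025.

\bibitem[DGRSY20]{DGRSY20} H.~Duminil-Copin, S.~Goswami, A.~Raoufi, F.~Severo and A.~Yadin, \emph{Existence of phase transition for percolation using the Gaussian free field}, Duke Math. J. 169 (2020), 3539--3563.

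\bibitem[FSY26]{FSY26} L.~W.-T. Fan, Z.~Sun and Y.~Yang, \emph{Comparison principles for stochastic reaction-diffusion equations on metric measure spaces}, arXiv:2610.07790.

\bibitem[FOT11]{FOT11} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem[Fun91]{Fun91} T.~Funaki, \emph{The reversible measures of multi-dimensional Ginzburg--Landau type continuum model}, Osaka J. Math. 28 (1991), 463--494.

\bibitem[GAM84]{GAM84} Y.~Gefen, A.~Aharony and B.~B. Mandelbrot, \emph{Phase transitions on fractals. III. Infinitely ramified lattices}, J. Phys. A 17 (1984), 1277--1289.

\bibitem[GMA80]{GMA80} Y.~Gefen, B.~B. Mandelbrot and A.~Aharony, \emph{Critical phenomena on fractal lattices}, Phys. Rev. Lett. 45 (1980), 855--858.

\bibitem[Gin70]{Gin70} J.~Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. 16 (1970), 310--328.

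\bibitem[GJS75]{GJS75} J.~Glimm, A.~Jaffe and T.~Spencer, \emph{Phase transitions for $\varphi^4_2$ quantum fields}, Comm. Math. Phys. 45 (1975), 203--216.

\bibitem[GHL03]{GHL03} A.~Grigor'yan, J.~Hu and K.-S. Lau, \emph{Heat kernels on metric measure spaces and an application to semilinear elliptic equations}, Trans. Amer. Math. Soc. 355 (2003), 2065--2095.

\bibitem[GPPS25]{GPPS25} T.~S. Gunaratnam, C.~Panagiotis, R.~Panis and F.~Severo, \emph{The supercritical phase of the $\varphi^4$ model is well behaved}, arXiv:2501.05353.

\bibitem[H\"ag00]{Hag00} O.~H\"aggstr\"om, \emph{Markov random fields and percolation on general graphs}, Adv. in Appl. Probab. 32 (2000), 39--66.

\bibitem[HY18]{HY18} B.~Hambly and W.~Yang, \emph{Existence and space-time regularity for stochastic heat equations on p.c.f. fractals}, Electron. J. Probab. 23 (2018).

\bibitem[Iwa87]{Iwa87} K.~Iwata, \emph{An infinite dimensional stochastic differential equation with state space $C(\R)$}, Probab. Theory Related Fields 74 (1987), 141--159.

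\bibitem[KR80]{KR80} S.~Karlin and Y.~Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I}, J. Multivariate Anal. 10 (1980), 467--498.

\bibitem[KU23]{KU23} V.~Kr\"atschmer and M.~Urusov, \emph{A Kolmogorov--Chentsov type theorem on general metric spaces with applications to limit theorems for Banach-valued processes}, J. Theoret. Probab. 36 (2023).

\bibitem[Kum97]{Kum97} T.~Kumagai, \emph{Percolation on pre-Sierpinski carpets}, New Trends in Stochastic Analysis, World Scientific, 1997, 288--304.

\bibitem[LSS97]{LSS97} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey, \emph{Domination by product measures}, Ann. Probab. 25 (1997), 71--95.

\bibitem[Lup16]{Lup16} T.~Lupu, \emph{From loop clusters and random interlacements to the free field}, Ann. Probab. 44 (2016), 2117--2146.

\bibitem[LP16]{LP16} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

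\bibitem[MW20]{MW20} A.~Moinat and H.~Weber, \emph{Local bounds for stochastic reaction diffusion equations}, Electron. J. Probab. 25 (2020).

\bibitem[PV26]{PV26} C.~Panagiotis and W.~Veitch, \emph{Subcritical sharpness for real-valued spin models}, arXiv:2605.31344.

\bibitem[SZZ26]{SZZ26} S.~Shang, J.~Zhai and T.~Zhang, \emph{Ergodicity of stochastic reaction-diffusion equations on unbounded domains driven by space-time white noise}, arXiv:2606.26619.

\bibitem[Shi02]{Shi02} M.~Shinoda, \emph{Existence of phase transition of percolation on Sierpi\'nski carpet lattices}, J. Appl. Probab. 39 (2002), 1--10.

\bibitem[Vez03]{Vez03} A.~Vezzani, \emph{Spontaneous magnetization of the Ising model on the Sierpinski carpet fractal, a rigorous result}, J. Phys. A 36 (2003).

\bibitem[Wan07]{Wan07} F.-Y. Wang, \emph{Harnack inequality and applications for stochastic generalized porous media equations}, Ann. Probab. 35 (2007), 1333--1350.

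\end{thebibliography}

\end{document}
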